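\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcounter{alph}
\renewcommand{\thealph}{\Alph{alph}}
\newtheorem{theo}[alph]{Theorem}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\DeclareMathOperator{\arccot}{arccot}
\def\H{\mathbb H}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ve{\varepsilon}

\begin{document}

\title{The Otal--Rosas conjecture below a universal threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otal and Rosas conjectured that a hyperbolic surface of finite area and genus $g\ge2$ has at most $2g-3$ cuspidal eigenvalues in $(0,1/4]$, whatever the number of its cusps. We prove this bound, for all such surfaces, on an interval $(0,\lambda_*]$, where $\lambda_*>0$ is an absolute constant. It is attained in genus two, and its leading coefficient is optimal.
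\end{abstract}

\maketitle

\section{Introduction}

The spectrum of the hyperbolic plane $\H$ begins at $1/4$. Eigenvalues of a hyperbolic surface which do not exceed $1/4$ are therefore a global phenomenon, and they are called \emph{small}. Their number is limited by topology. The optimal statement is due to Otal and Rosas \cite{OR}; for non-orientable surfaces, see \cite{BMM}.

\begin{theo}\label{otro}
Counted with multiplicity, the number of small eigenvalues of a hyperbolic surface $S$ of finite area does not exceed $-\chi(S)$.
\end{theo}

Suppose now that $S$ has finite area and $n\ge1$ cusps, and let $\bar S$ be the closed surface obtained by filling in the punctures. A \emph{cusp form} is a square-integrable eigenfunction whose mean over each closed horocycle vanishes, and its eigenvalue is called \emph{cuspidal}. We write $N^{\rm cus}(\lambda)$ for the number of cuspidal eigenvalues in $(0,\lambda]$, counted with multiplicity.

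Cusp forms tend to zero at the punctures, and one expects the small ones to be governed by the topology of $\bar S$ instead of that of $S$. Indeed, there are none if $S$ is orientable of genus $g\le1$, by work of Huxley \cite{Hu} and Otal \cite{Ot}. For $g\ge2$, Otal \cite{Ot} bounded the multiplicity of each small cuspidal eigenvalue by $2g-3$. Otal and Rosas \cite[p.\,113]{OR} conjectured that the same number bounds all of them together:
\begin{equation}\label{conj}
    N^{\rm cus}(1/4)\le-\chi(\bar S)-1 .
\end{equation}
Theorem \ref{otro} gives this only up to the additive term $n$. Mondal \cite{Mo} showed that \eqref{conj} holds on an open subset of each moduli space $\mathcal M_{g,n}$, which contains a neighborhood of a certain boundary stratum. The conjecture is also one of the motivations for the study of pseudo-Laplacians by Ballmann, Mondal, and Polymerakis \cite{BMP}.

Our main result establishes the conjectured bound below a threshold which depends on neither the genus, the number of cusps, nor the metric.

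\begin{theo}\label{main}
There is an absolute constant $\lambda_*>0$ such that
\[
    N^{\rm cus}(\lambda_*)\le-\chi(\bar S)-1
\]
for every non-compact hyperbolic surface $S$ of finite area with $\chi(\bar S)<0$. In particular, if $S$ is orientable of genus $g\ge2$, then it has at most $2g-3$ cuspidal eigenvalues in $(0,\lambda_*]$.
\end{theo}

This does not settle \eqref{conj}. The constant $\lambda_*$ produced by the proof is effective but small, and the conjecture remains open on $(\lambda_*,1/4]$. Theorem \ref{main} is the cuspidal counterpart of the positive lower bounds for the eigenvalue $\lambda_{2g-2}$ of closed surfaces due to Schoen, Wolpert, and Yau \cite{SWY} and, with a universal constant, to Buser \cite[Chapter 8]{Bu}.

Lowering the threshold further does not improve the bound by much.

\begin{theo}\label{sharp}
Let $q\ge2$ and $h\ge1$ be integers and $\ve>0$. Then there is an orientable hyperbolic surface of genus $g=qh$ with two cusps such that $N^{\rm cus}(\ve)\ge(q-1)(2h-1)$.
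\end{theo}

For $q=2h$, this gives $2g-2\sqrt{2g}+1$ cuspidal eigenvalues. Thus the bound in Theorem \ref{main} is attained for $g=2$, and the coefficient of $g$ cannot be lowered.

The basic property of a small cusp form, found by Otal, is that its nodal domains do not wind around punctures. The argument for this does not apply to linear combinations of cusp forms with different eigenvalues, and this is what separates the multiplicity bound from the conjecture. The linear conditions which define pseudo-Laplacians \cite{LP,CV,BMP} are no substitute. They are imposed in the cusps only, so that every pair of pants bounded by three very short geodesics gives rise to a very small eigenvalue of a pseudo-Laplacian. Even in genus zero, there may be $\lfloor n/2\rfloor-2$ such pairs of pants.

We therefore apply Otal's property to the members of an orthonormal basis one at a time and add up the resulting estimates. Cut $S$ along its short geodesics. As in \cite{SWY}, a piece of bounded topology without cusps accounts for at most one dimension. We show that the total mass of the basis on the rest of $S$ is small in comparison with the Euler characteristic of the closure of this rest in $\bar S$, up to an error for each component which closes up to an annulus. Such components may be numerous, and they contribute nothing to the Euler characteristic.

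Our main new estimate, Proposition \ref{balance}, shows that a punctured annulus forces an approximate linear relation between the values of a cusp form at its two ends. The coefficients and the error bound are independent of the number and position of the cusps inside, and the coefficients are independent of the eigenvalue. These relations pay for the errors and also yield the term $-1$ in Theorem \ref{main}.

Besides the ideas already mentioned, we use three standard devices: the IMS localization formula \cite[Chapter 3]{CFKS}, exponential weights in the manner of Agmon \cite{Ag}, and dimension estimates through the sum of the squares of an orthonormal basis, as in \cite{Li}.

\subsection{Structure of the article}
Section \ref{prelim} contains standard facts about collars and elliptic estimates. In Section \ref{secloc}, we turn Otal's property into weighted integral inequalities. These are applied in Section \ref{secdec} to the decomposition along short geodesics and in Section \ref{secann} to punctured annuli. Theorem \ref{main} is proved in Section \ref{secmain} and Theorem \ref{sharp} in Section \ref{secex}.

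\section{Preliminaries}\label{prelim}

Until Section \ref{nonor}, $S=\Gamma\backslash\H$ is an orientable hyperbolic surface of finite area and genus $g\ge2$ with at least one cusp. Functions are real valued, the Laplacian $\Delta$ is non-negative, and $\|\cdot\|$ is the norm of $L^2(S)$. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants. Cyclic groups may be trivial.

\subsection{Collars and cusps}
We use the collar theorem in the form of \cite[Chapter 4]{Bu}. A simple closed geodesic of length $\ell$ has a collar with metric
\[
    dr^2+\ell^2\cosh^2r\,dt^2,\qquad t\in\R/\Z,\quad \sinh|r|\sinh(\ell/2)<1 .
\]
Each puncture has a neighborhood $\Z\backslash\{y>1/2\}$, its cusp. The curves $r=\rm const$ and $y=\rm const$ will be called \emph{parallels}. The cusps and the collars of the simple closed geodesics of length less than $1$ are pairwise disjoint. They contain all points where the injectivity radius $\iota$ is less than $1/2$, and at such points
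\[
    \sinh\iota=\sinh(\ell/2)\cosh r \quad\text{respectively}\quad \sinh\iota=1/(2y).
\]
Hence, where $\iota<1/2$, we have $|\nabla\iota|\le\iota$, and parallels have length at most $3\iota$. For $t<1/2$, the part of a half-collar or cusp where $\iota\le t$ has area at most $3t$. In the cusps, cusp forms and their gradients decay faster than any power of $y$; see \cite{Iw}.

\subsection{Domains with cyclic fundamental group}
Let $V\subseteq S$ be open and connected, and suppose that the image $\Gamma_V$ of $\pi_1(V)$ in $\Gamma$ is cyclic. Then $V$ lifts isometrically to $\Gamma_V\backslash\H$, whose spectrum begins at $1/4$. Therefore
\begin{equation}\label{quarter}
    \int_V|\nabla u|^2\ge\frac14\int_Vu^2
\end{equation}
for all $u\in H^1_0(V)$. This applies to the restriction of any continuous $u\in H^1(S)$ which vanishes on $\partial V$.

\subsection{Pointwise estimates}
Set $\iota_1=\min\{\iota,1\}$. A disc of radius $1/2$ in $\H$, centered at a lift of $x\in S$, covers the ball $B=B(x,1/2)$ at most $C/\iota_1(x)$ times. Interior elliptic estimates on this disc give
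\begin{equation}\label{ell}
    u(x)^2\le\frac{C}{\iota_1(x)}\int_B\big(u^2+(\Delta u)^2\big),\qquad
    |\nabla u(x)|^2\le\frac{C}{\iota_1(x)}\int_Be(u),
\end{equation}
where $e(u)=|\nabla u|^2+(\Delta u)^2+(\Delta^2u)^2$. If $\Delta u=\lambda u$ with $0\le\lambda\le1$, they also give
\begin{equation}\label{ell2}
    u(x)^2+|\nabla u(x)|^2\le\frac{C}{\iota_1(x)}\int_Bu^2 .
\end{equation}

Fix $0<\Lambda\le1/100$, and let $\mathcal F$ be the span of the cusp forms with eigenvalue at most $\Lambda$. Let $f_1,\dots,f_N$ be an orthonormal basis of $\mathcal F$ consisting of cusp forms, and set
\[
    F=(f_1,\dots,f_N)\colon S\to\R^N .
\]
For $f\in\mathcal F$, we have $\|\nabla f\|^2\le\Lambda\|f\|^2$ and $\int_Se(f)\le3\Lambda\|f\|^2$. Moreover, $|F(x)|$ is the maximum of $f(x)$ over the unit sphere of $\mathcal F$, and likewise for directional derivatives. Hence \eqref{ell} implies
\begin{equation}\label{point}
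    |F|^2\le C/\iota_1\quad\text{and}\quad|\nabla F|^2\le C\Lambda/\iota_1 .
\end{equation}

\section{Cusp forms and the closed surface}\label{secloc}

The conformal structure of $S$ extends to $\bar S$, and we endow $\bar S$ with its own hyperbolic metric. Its injectivity radius is denoted by $\bar\iota$ and its area element by $d\bar A$; integrals without a specified measure refer to the metric of $S$. By the Schwarz--Pick lemma, the inclusion $S\to\bar S$ does not increase lengths. A closed curve is \emph{essential} if it is not contractible in $\bar S$.

The following observation is due to Otal \cite{Ot}. We include a proof.

\begin{lem}\label{otal}
Let $f$ be a cusp form with eigenvalue $\lambda<1/4$ and nodal set $Z$. Then any inessential loop in $S\setminus Z$ is contractible in $S$.
\end{lem}

\begin{proof}
Suppose that a simple closed curve $c$ in $S\setminus Z$ bounds a disc $D\subseteq\bar S$ which contains punctures, and choose $c$ such that their number is minimal. Since $f$ is analytic and has mean zero on horocycles, it takes both signs in $D$. Hence $D$ contains a nodal domain $\Omega$ on which the sign of $f$ is opposite to its sign on $c$.

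By minimality, a simple closed curve in $\Omega$ encloses either none or all of the punctures in $D$. Therefore each compact connected subsurface of $\Omega$ is contained in a disc or an annulus in $S$. It follows that the image of $\pi_1(\Omega)$ in $\Gamma$ is abelian, hence cyclic. But $f|_\Omega$ has Rayleigh quotient $\lambda$, which contradicts \eqref{quarter}.

Thus each inessential simple closed curve in $S\setminus Z$ bounds a disc in $S$. Now let an inessential loop lie in a compact connected subsurface $\Sigma$ of $S\setminus Z$. If a boundary curve of $\Sigma$ bounds a disc which contains $\Sigma$, we are done. Otherwise we add to $\Sigma$ the discs bounded by its inessential boundary curves. The result is a subsurface of $S$ which is incompressible in $\bar S$, and the loop is contractible in it.
\end{proof}

\begin{cor}\label{iness}
If $\iota(x)<1/2$ and the parallel through $x$ is inessential, then $|F(x)|^2\le C\Lambda$.
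\end{cor}

\begin{proof}
By Lemma \ref{otal}, each $f_j$ has a zero on this parallel $c$. If $L\le3\iota(x)$ is the length of $c$, then $f_j(x)^2\le L\int_c|\nabla f_j|^2$. Sum over $j$ and use \eqref{point}.
\end{proof}

Fix an absolute constant $0<\delta\le1/10$ such that, on any closed hyperbolic surface, the components of the set where the injectivity radius is less than $4\delta$ are annuli or M\"obius bands. Let
\[
    \Theta=\{x\in S\mid\bar\iota(x)\ge\delta\}.
\]
By a \emph{weight}, we mean a locally Lipschitz function $\psi$ on $S$ such that $\psi$ and $\nabla\psi$ grow at most like a power of $y$ in the cusps.

\begin{prop}\label{loc}
Let $f$ be a cusp form with eigenvalue $\lambda=1/4-\kappa^2$, where $\kappa>0$, and let $\psi$ be a weight. Then
\begin{equation}\label{loc2}
    \kappa^2\int_S\psi^2f^2\le\int_S|\nabla\psi|^2f^2+C\int_\Theta\psi^2f^2\,d\bar A .
\end{equation}
If $\psi$ vanishes outside a connected open set $U\subseteq\bar S$ with cyclic fundamental group, then
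\begin{equation}\label{loc1}
    \kappa^2\int_S\psi^2f^2\le\int_S|\nabla\psi|^2f^2 .
\end{equation}
\end{prop}

\begin{proof}
We begin with \eqref{loc1}. Let $V$ be a component of $(U\cap S)\setminus Z$. By Lemma \ref{otal}, the image of $\pi_1(V)$ in $\Gamma$ injects into $\pi_1(\bar S)$, and hence it is cyclic. Apply \eqref{quarter} to $\psi f$ on each $V$, sum, and use the identity
\[
    \int_S|\nabla(\psi f)|^2=\int_S|\nabla\psi|^2f^2+\lambda\int_S\psi^2f^2 .
\]

For \eqref{loc2}, we construct a partition of unity on $\bar S$. For each point of a maximal $\delta$-separated subset of $\{\bar\iota\ge3\delta\}$, take the function $\min\{1,(2-\bar r/\delta)_+\}$, where $\bar r$ is the distance in $\bar S$ to that point. For each component of $\{\bar\iota<4\delta\}$, take $\min\{1,(4-\bar\iota/\delta)_+\}$ on that component and zero elsewhere.

These functions are $1/\delta$-Lipschitz on $\bar S$, and their supports have uniformly bounded overlap. At each point, one of them is equal to $1$, and on $\{\bar\iota<\delta\}$ all the others vanish. Dividing by the square root of the sum of their squares, we obtain functions $\eta_i$ with $\sum\eta_i^2=1$. Since the Dirichlet integrand is conformally invariant,
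\[
    \sum\nolimits_i\int_S|\nabla\eta_i|^2u^2\le C\int_\Theta u^2\,d\bar A
\]
for all $u$. Now \eqref{loc1} applies to each of the weights $\eta_i\psi$, and
\[
    \sum\nolimits_i|\nabla(\eta_i\psi)|^2=|\nabla\psi|^2+\psi^2\sum\nolimits_i|\nabla\eta_i|^2 .
\]
Summing over $i$ gives \eqref{loc2}.
\end{proof}

\section{Decomposition along short geodesics}\label{secdec}

We introduce an integer $K\ge1$ and a length $0<\ell_0\le\delta/10$. At the end, we will choose first $K$, then $\ell_0$, and then $\Lambda$. Constants $C'$ may depend on $K$ and $\ell_0$, but on nothing else. We say that $\Lambda$ is \emph{sufficiently small} if it is below a positive number which depends only on $K$ and $\ell_0$.

Call a simple closed geodesic \emph{short} if its length is less than $\ell_0$. The short geodesics cut $S$ into \emph{pieces}. For a piece $P$, set
\[
    P^\circ=P\cap\{\iota\ge\ell_0/2\}.
\]
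This compact connected surface arises from $P$ by removing a neighborhood of area at most $2\ell_0$ of each boundary geodesic and each puncture. There are at most $|\chi(P)|+2$ of these, and hence the area of $P^\circ$ lies between $|\chi(P)|$ and $2\pi|\chi(P)|$.

A piece $P$ is a \emph{chamber} if it has no cusps, all its boundary geodesics are essential, and $|\chi(P)|\le K$. Let $p$ be the number of chambers, and choose a point $x_P\in P^\circ$ in each of them.

Let $W$ be the union of the remaining pieces. It contains the cusps and is therefore not empty. Each of its boundary geodesics has a chamber on the other side and is therefore essential. Hence the closures $\bar W_i$ in $\bar S$ of the components $W_i$ of $W$ are incompressible and satisfy $\chi(\bar W_i)\le0$. Let
\[
    d=\sum\nolimits_i|\chi(\bar W_i)|,
\]
and let $m$ be the number of $i$ with $\chi(\bar W_i)=0$, that is, for which $\bar W_i$ is an annulus. Then
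\begin{equation}\label{euler}
    p+d\le-\chi(\bar S)\quad\text{and}\quad d+m\ge1,
\end{equation}
and $W$ has at most $3d+2m$ boundary geodesics. Furthermore,
\begin{equation}\label{area}
    \int_Wd\bar A\le2\pi d+\ell_0(3d+2m).
\end{equation}
To see this, lift $\bar W_i$ to the covering of $\bar S$ which belongs to $\pi_1(\bar W_i)$. The convex core of this covering has area $2\pi|\chi(\bar W_i)|$. If $r$ is the distance to the core, then the vector field $\tanh r\,\nabla r$ vanishes on the core and has length at most $1$ and divergence $1$ outside it. Hence the area of the part of $\bar W_i$ outside the core is at most the length of $\partial\bar W_i$.

\begin{lem}\label{osc}
If $\Lambda$ is sufficiently small, then
\begin{enumerate}
\item\label{o1} $|F(x)-F(x_P)|^2\le C'\Lambda$ for each chamber $P$ and $x\in P^\circ$;
\item\label{o2} $\sum_P\int_{P^\circ}(f-f(x_P))^2\le C'\Lambda\|f\|^2$ for all $f\in\mathcal F$, where the sum is over the chambers;
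\item\label{o3} $|F|^2\le2/K$ on $W\cap(\Theta\cup\{\iota\ge\ell_0/2\})$.
\end{enumerate}
\end{lem}

\begin{proof}
For a piece $P$, cover $P^\circ$ by the balls of radius $\ell_0/4$ about the points of a maximal $\ell_0/4$-separated subset. Their union is connected, and $\iota\ge\ell_0/4$ on it. The concentric balls of half the radius are disjoint and have area at least $1/C'$. In particular, there are at most $C'$ balls if $|\chi(P)|\le K$.

In that case, \eqref{point} shows that the oscillation of $F$ on $P^\circ$ is at most $C'\sqrt\Lambda$, which proves \eqref{o1}. By \eqref{ell}, the square of the oscillation of $f\in\mathcal F$ on $P^\circ$ is at most $C'$ times the integral of $e(f)$ over the $1$-neighborhood of $P^\circ$. A ball of radius $1$ meets at most two pieces, and \eqref{o2} follows.

For \eqref{o3}, let first $x\in P^\circ$, where $P$ is not a chamber. If $|\chi(P)|\le K$, then $P$ has a cusp or an inessential boundary geodesic. Hence a boundary circle of $P^\circ$ is an inessential parallel, and Corollary \ref{iness} and the oscillation bound give $|F(x)|^2\le C'\Lambda$.

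If $|\chi(P)|>K$, then $P^\circ$ has area greater than $K$. Adding one ball at a time, we find a connected union $B\ni x$ of at most $C'$ balls whose area is at least $K$. There is an $f\in\mathcal F$ of norm at most one with $f(x)=|F(x)|$. By \eqref{point}, $f\ge|F(x)|-C'\sqrt\Lambda$ on $B$, and therefore $|F(x)|\le K^{-1/2}+C'\sqrt\Lambda$.

Finally, let $x\in\Theta$ with $\iota(x)<\ell_0/2$. The parallel through $x$ is shorter than $\delta$, and hence it is inessential. Thus $|F(x)|^2\le C\Lambda$, by Corollary \ref{iness}.
\end{proof}

Define a weight $\psi_W$ as follows. It vanishes outside $W$, equals $\min\{1,(\iota/\ell_0-1)_+\}$ on the half-collars in $W$ along $\partial W$, and equals $1$ on the rest of $W$.

\begin{prop}\label{trace}
If $\Lambda$ is sufficiently small, then
\begin{equation}\label{tr1}
    \sum\nolimits_j\|\psi_Wf_j\|^2\le\frac CK(d+\ell_0m),
\end{equation}
and all $f\in\mathcal F$ satisfy
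\begin{equation}\label{tr2}
    \|f\|^2\le C\|\psi_Wf\|^2+CK\sum\nolimits_Pf(x_P)^2,
\end{equation}
where the sum is over the chambers.
\end{prop}

\begin{proof}
We have $|\nabla\psi_W|\le2$, and $\nabla\psi_W$ is supported in a subset of $W\cap\{\iota\ge\ell_0\}$ of area at most $6\ell_0(3d+2m)$. Apply \eqref{loc2} to each $f_j$, where $\kappa^2\ge1/8$, and sum over $j$. Then \eqref{tr1} follows from Lemma \ref{osc}\eqref{o3} and \eqref{area}.

For \eqref{tr2}, let $\zeta=\min\{1,(3-\iota/\ell_0)_+\}$. Then $|\nabla\zeta|\le3$, and $\zeta$ is supported in collars and cusps. By \eqref{quarter},
\[
    \frac14\|\zeta f\|^2\le2\|\nabla f\|^2+18\int_{\{\iota\ge2\ell_0\}}f^2 .
\]
Since $\zeta=1$ where $\iota\le2\ell_0$, we get
\[
    \|f\|^2\le8\Lambda\|f\|^2+73\int_{\{\iota\ge2\ell_0\}}f^2 .
\]
The set $\{\iota\ge2\ell_0\}$ is covered by $\{\psi_W=1\}$ and the sets $P^\circ$ of the chambers, each of which has area at most $2\pi K$. Now use Lemma \ref{osc}\eqref{o2} and absorb the term $C'\Lambda\|f\|^2$.
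\end{proof}

\section{Punctured annuli}\label{secann}

Let $A\subseteq S$ be a subsurface whose closure in $\bar S$ is an annulus, bounded by two distinct essential simple closed geodesics $\gamma_1,\gamma_2$ of $S$ of lengths
\[
    \ell_2\le\ell_1\le1/100 .
\]
Nothing is assumed about the geometry of $A$ or the number of its cusps. On the collar of $\gamma_i$, let the coordinate $r$ be positive on the side of $A$, and define $w_i>4$ by $\ell_i\cosh w_i=1$. Then $e^{-w_i}\le\ell_i$, and the collar contains $\{|r|\le w_i+1/2\}$. The parallels $\{r=\pm w_i\}$ have length one, and $\iota\ge1/C$ within distance $1/2$ of them.

For a function $f$, let $X_i(f)$ be its mean over the parallel $\{r=-w_i\}$, which lies outside $A$. Set
\[
    B_i=\{|r+w_i|\le1/2\}\quad\text{and}\quad R(f)^2=\int_{B_1\cup B_2}f^2 .
\]

\begin{prop}\label{balance}
If $f$ is a cusp form with eigenvalue $\lambda\le1/100$, then
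\[
    \Big|X_1(f)+\frac{\ell_2}{\ell_1}X_2(f)\Big|\le C\big(\lambda+\sqrt{\ell_1}\big)R(f).
\]
\end{prop}

The relation says that the fluxes of $\nabla f$ through the two collars nearly cancel. Their sum is $\lambda$ times the integral of $f$ over the region between the collars, up to sign. This region can be arbitrarily large, so that an $L^2$-bound does not control the integral. We will instead pair $f$ with an approximate eigenfunction adapted to $A$.

In the rest of this section, we write
\[
    \lambda=a(1-a),\qquad\kappa=1/2-a,\qquad M=\ell_1^{2\kappa}R(f),
\]
where $0<a\le2\lambda$. Let $A'\subseteq A''\subseteq A$ be obtained from $A$ by removing the half-collars $\{0\le r<w_i\}$ and $\{0\le r<w_i-2\}$, respectively. The boundary of $A'$ consists of the parallels $c_i=\{r=w_i\}$. All weights below vanish outside the union of $A$ and the two collars. With the punctures filled in, this union is an open annulus, so that \eqref{loc1} applies.

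\begin{lem}\label{decay}
We have $\int_{A''}f^2\le CM^2$. Moreover, $|f|+|\nabla f|\le CM$ on $c_1\cup c_2$, and $|X_i(f)|\le CR(f)$.
\end{lem}

\begin{proof}
Let $\psi=1$ on $A''$. On the collar of $\gamma_i$, let $\psi=e^{\kappa(r-w_i+2)}$ for $-w_i\le r\le w_i-2$, and let $\psi$ be affine in $r$ on $[-w_i-1/2,-w_i]$ with value zero at the left end. Elsewhere, set $\psi=0$. Where $\psi$ is exponential, the two integrands in \eqref{loc1} coincide. Hence
\[
    \kappa^2\int_{A''}f^2\le C\sum\nolimits_ie^{-4\kappa w_i}\int_{B_i}f^2\le CM^2 .
\]
The other assertions follow from \eqref{ell2}.
\end{proof}

Next we construct a smooth substitute for the distance to $\partial A'$.

\begin{lem}\label{tau}
There is a smooth function $\tau$ on the interior of $A$ such that $D=1-|\nabla\tau|^2\ge0$, such that $|\tau|\le C$ on the bands $\{w_i-1\le r\le w_i\}$, and such that
\begin{equation}\label{taueq}
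    \Delta e^{-b\tau}=\big(b(1-b)-b(2-b)D\big)e^{-b\tau}\quad\text{for all $b\in\R$}.
\end{equation}
Furthermore, $\int_{A'}De^{-\tau}\le C$.
\end{lem}

\begin{proof}
The function $k(r)=1-\sinh r\,\arccot(\sinh r)$ on $[0,\infty)$ is positive and decreasing, is comparable to $\cosh^{-2}r$, and solves $k''+\tanh r\,k'=2k$. The function $\mu=-k'/k$ satisfies
\[
    \mu'=\mu^2-\mu\tanh r-2\ge(\mu-2)(\mu+1).
\]
If $\mu$ exceeded $2$ somewhere, it would blow up in finite time. Hence $|k'|\le2k$.

The universal covering $\tilde A$ of $A$ is a convex subset of $\H$ bounded by lifts of $\gamma_1$ and $\gamma_2$. Consider the series
\[
    G(z)=\sum_{i=1}^2\ \sum_{\tilde\gamma}\ell_i^{-2}k\big(\operatorname{dist}(z,\tilde\gamma)\big),
\]
where $\tilde\gamma$ runs over the boundary geodesics of $\tilde A$ above $\gamma_i$. It is invariant under $\pi_1(A)$, and each of its terms $u$ satisfies $\Delta u=-2u$ and $|\nabla u|\le2u$. Points above $A''$ have distance at least $w_i-2$ from each such $\tilde\gamma$. Unfolding therefore gives
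\begin{equation}\label{unfold}
    \int_{A''}G\le\sum\nolimits_i\ell_i^{-1}\int_{w_i-2}^\infty k(r)\cosh r\,dr\le C .
\end{equation}
Together with the gradient bound for the terms, this shows that the series converges locally uniformly. Its sum is a smooth positive function on the interior of $A$ with
\[
    \Delta G=-2G\quad\text{and}\quad|\nabla G|\le2G .
\]
On the band $\{w_i-1\le r\le w_i\}$, a single term yields $G\ge1/C$, and \eqref{unfold} and the gradient bound yield $G\le C$.

Set $\tau=-\frac12\log G$. Then $D\ge0$ and $\Delta\tau=2D-1$, which implies \eqref{taueq}. For $b=1$, we get $-\Delta e^{-\tau}=De^{-\tau}$. Integrate this over $A'$, with the cusps truncated at height $Y$. Since $|\nabla e^{-\tau}|\le e^{-\tau}=G^{1/2}$, the integral is at most the integral of $G^{1/2}$ over the boundary. The parallels $c_1$ and $c_2$ contribute at most $C$. By \eqref{unfold} and the Cauchy--Schwarz inequality, the contribution of the horocycles tends to zero along a sequence $Y\to\infty$.
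\end{proof}

\begin{lem}\label{flux}
The fluxes $\Phi_i=\int_{c_i}\partial_rf$ satisfy $|\Phi_1+\Phi_2|\le CaM$.
\end{lem}

\begin{proof}
Since $|\nabla\tau|\le1$, powers of $e^\tau$ grow at most like powers of $y$ in the cusps. Let $\psi=e^{\kappa\tau}$ on $A'$, let $\psi=(r-w_i+1)e^{\kappa\tau}$ on the bands $\{w_i-1\le r\le w_i\}$, and let $\psi=0$ elsewhere. On $A'$, we have $\kappa^2\psi^2-|\nabla\psi|^2=\kappa^2De^{2\kappa\tau}$. Hence \eqref{loc1} and Lemma \ref{decay} give
\[
    \int_{A'}De^{2\kappa\tau}f^2\le CM^2 .
\]
Since $a+\kappa=1/2$, the Cauchy--Schwarz inequality and Lemma \ref{tau} yield
\begin{equation}\label{cs}
    \int_{A'}De^{-a\tau}|f|\le\Big(\int_{A'}De^{2\kappa\tau}f^2\Big)^{1/2}\Big(\int_{A'}De^{-\tau}\Big)^{1/2}\le CM .
\end{equation}
By \eqref{taueq}, the function $\varphi=e^{-a\tau}$ satisfies $(\Delta-\lambda)\varphi=-a(2-a)D\varphi$. We apply Green's formula to $f$ and $\varphi$ on $A'$. The cusps do not contribute, and the outer normal along $c_i$ is $-\partial_r$. Thus
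\[
    \sum\nolimits_i\int_{c_i}(\varphi\,\partial_rf-f\,\partial_r\varphi)=a(2-a)\int_{A'}D\varphi f .
\]
On $c_i$, we have $\varphi=1+O(a)$ and $\partial_r\varphi=O(a)$. The assertion now follows from \eqref{cs} and Lemma \ref{decay}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{balance}]
It remains to express $\Phi_i$ through $X_i=X_i(f)$. The mean $u_i(r)$ of $f$ over the parallels in the collar of $\gamma_i$ solves
\begin{equation}\label{ode}
    u''+\tanh r\,u'+\lambda u=0,
\end{equation}
and we have $u_i(-w_i)=X_i$, $u_i'(w_i)=\Phi_i$, and $u_i(w_i)=O(M)$.

Let $v$ be the even solution of \eqref{ode} with $v(0)=1$. For $r\ge0$, set $\nu=-v'/v$ and $\sigma=a\tanh r-\nu$. Both vanish at $r=0$, and
\[
    \nu'=\nu^2-\nu\tanh r+\lambda,\qquad
    \sigma'=a^2\cosh^{-2}r-\big((1-a)\tanh r-\nu\big)\sigma .
\]
Hence both are non-negative, so that $0\le\nu\le a\tanh r$ and $v>0$. It follows that $\sigma'\le a^2\cosh^{-2}r-\frac12\sigma\tanh r$, and therefore $\sigma\le Ca^2\cosh^{-1/2}r$. Integrating, we obtain
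\begin{equation}\label{even}
    v(r)=(1+O(a))\cosh^{-a}r\quad\text{uniformly in $r$}.
\end{equation}

The Wronskian $\ell_i\cosh r\,v^2(u_i/v)'$ is constant, and its value at $r=w_i$ is $v(w_i)\big(\Phi_i+\nu(w_i)u_i(w_i)\big)$. Integration of $(u_i/v)'$ from $-w_i$ to $w_i$ gives
\[
    T_i\big(u_i(w_i)-X_i\big)=\Phi_i+\nu(w_i)u_i(w_i),
\]
where
\[
    T_i=\frac{\ell_i}{v(w_i)^2}\Big(\int_{-w_i}^{w_i}\frac{dr}{v^2\cosh r}\Big)^{-1}
    =\frac{\ell_i^{2\kappa}}{\pi}\big(1+O(a+\sqrt{\ell_i})\big).
\]
The last equality follows from \eqref{even} and $\int_\R dr/\cosh r=\pi$. In particular, $T_i=O(\sqrt{\ell_1})$, and hence
\[
    T_iX_i=-\Phi_i+O\big((a+\sqrt{\ell_1})M\big).
\]
We add these two equations, apply Lemma \ref{flux}, and divide by $\ell_1^{2\kappa}/\pi$. With $\theta=\ell_2/\ell_1$ and $X_i=O(R(f))$, we get
\[
    |X_1+\theta^{1-2a}X_2|\le C(a+\sqrt{\ell_1})R(f).
\]
Finally, $|\theta^{1-2a}-\theta|\le2a\theta^{1-2a}|\log\theta|\le Ca$, since $0<\theta\le1$.
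\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{The orientable case}
We return to the decomposition of Section \ref{secdec}. Let $A$ be one of the $m$ components of $W$ which close up to an annulus. With the notation of Section \ref{secann}, let $P_i$ be the chamber adjacent to $A$ along $\gamma_i$. We do not exclude $P_1=P_2$. Define
\[
    L_A(f)=f(x_{P_1})+\frac{\ell_2}{\ell_1}f(x_{P_2}).
\]
The parallel $\{r=-w_i\}$ lies in $P_i^\circ$, and $\sum_jR(f_j)^2\le C$ by \eqref{point}. Therefore Proposition \ref{balance}, Lemma \ref{osc}\eqref{o1}, and the triangle inequality in $\R^N$ give
\begin{equation}\label{hs}
    \sum\nolimits_jL_A(f_j)^2\le C\ell_0+C'\Lambda\le C\ell_0
\end{equation}
for $\Lambda$ sufficiently small.

A chamber has at most $K+2$ boundary geodesics. Hence we can select a family $\mathcal A$ of
\[
    m'\ge\frac{m}{2K+4}
\]
of these annuli such that no chamber is adjacent to two of them. By \eqref{euler}, $d+m'\ge1$.

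Consider the evaluation map
\[
    e\colon\mathcal F\to\R^p,\qquad e(f)=(f(x_P))_P .
\]
For $A\in\mathcal A$, we have $L_A(f)=\langle e(f),v_A\rangle$, where the vectors $v_A\in\R^p$ have disjoint supports and length at least one. Let $\mathcal F_0\subseteq\mathcal F$ be the preimage under $e$ of their span. Its codimension is at most $p-m'$, and
\[
    \sum\nolimits_Pf(x_P)^2\le\sum\nolimits_{A\in\mathcal A}L_A(f)^2\quad\text{for all $f\in\mathcal F_0$}.
\]
By \eqref{tr2}, the non-negative quadratic form
\[
    Q(f)=C\|\psi_Wf\|^2+CK\sum\nolimits_{A\in\mathcal A}L_A(f)^2
\]
on $\mathcal F$ satisfies $Q(f)\ge\|f\|^2$ on $\mathcal F_0$. Therefore the dimension of $\mathcal F_0$ is at most the trace $\sum_jQ(f_j)$ of $Q$ on $\mathcal F$. From \eqref{tr1} and \eqref{hs}, we conclude that
\[
    \dim\mathcal F_0\le C_0\Big(\frac dK+K\ell_0m'\Big)
\]
with an absolute constant $C_0$.

Now fix $K\ge2C_0$, then $\ell_0\le\min\{\delta/10,1/(2C_0K)\}$, and finally a sufficiently small $\Lambda=\lambda_*$. None of these choices depends on $S$. Using \eqref{euler}, we obtain
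\[
    N^{\rm cus}(\lambda_*)\le p-m'+\frac{d+m'}2\le-\chi(\bar S)-\frac{d+m'}2<-\chi(\bar S).
\]
Since both ends of this chain are integers, Theorem \ref{main} follows for orientable $S$.

\subsection{The non-orientable case}\label{nonor}
Let $S$ be non-orientable with $\chi(\bar S)<0$. The conformal hyperbolic metric on $\bar S$ is obtained from the orientation covering. We now let $\iota$ be the injectivity radius of the orientation covering of $S$, viewed as a function on $S$, while $\bar\iota$ keeps its meaning. Then the estimates of Section \ref{prelim} persist.

The only new components of $\{\iota<1/2\}$ are M\"obius bands about one-sided geodesics. They have cyclic fundamental group. Their parallels are essential, since they represent an orientation-reversing element of the torsion-free group $\pi_1(\bar S)$ or its square. Section \ref{secloc} applies as it stands.

In Section \ref{secdec}, we cut along two-sided short geodesics only. The surface $P^\circ$ now arises from $P$ by removing thin M\"obius bands as well. It is still connected, has the same Euler characteristic as $P$, and therefore has at most $|\chi(P)|+2$ boundary circles. The balls in the proof of Lemma \ref{osc} retain at least half of their area. Thus all assertions of that section remain true, where $m$ counts the $\bar W_i$ which are annuli or M\"obius bands.

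If $A$ closes up to a M\"obius band, then it has a single boundary geodesic $\gamma_1$. Inequality \eqref{loc1} still applies, and the proofs in Section \ref{secann}, with the index $2$ omitted, give $|X_1(f)|\le C(\lambda+\sqrt{\ell_1})R(f)$. In this case, we set $L_A(f)=f(x_{P_1})$. The count above is then unchanged, and the proof of Theorem \ref{main} is complete. \qed

\section{Proof of Theorem \ref{sharp}}\label{secex}

We combine Buser's pinching construction \cite[Chapter 8]{Bu} with a covering which is totally ramified at the punctures. For earlier examples of arbitrarily small cuspidal eigenvalues, see Zograf \cite{Zo}.

Let $\Sigma$ be a hyperbolic surface of genus $h$ with one boundary geodesic, composed of $2h-1$ pairs of pants whose boundary geodesics all have length $\ell$. Attach a pair of pants with two cusps to obtain a surface $S_0$. Then $\pi_1(S_0)$ is the free product of $\pi_1(\Sigma)$ and the cyclic group generated by a loop about the first puncture. Map $\pi_1(\Sigma)$ to $0\in\Z/q\Z$ and this loop to $1$. The loop about the second puncture is then mapped to a generator as well. The associated cyclic covering $S\to S_0$ has two cusps, and $\chi(S)=-2qh$. Hence $S$ has genus $qh$.

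Let $\mathcal L\subseteq L^2(S)$ consist of the functions whose sum over each orbit of the deck group vanishes. This subspace is invariant under $\Delta$. The deck group preserves each closed horocycle, so that functions in $\mathcal L$ have mean zero on these. Therefore the spectrum of $\Delta$ on $\mathcal L$ is discrete and cuspidal; see \cite[Chapter 4]{Iw}.

The preimage of $\Sigma$ consists of $q$ copies of $\Sigma$. On each of the $q(2h-1)$ pairs of pants $Y$ in it, consider the function $\min\{1,\operatorname{dist}(\cdot,\partial Y)\}$, extended by zero. For small $\ell$, its Rayleigh quotient is $O(\ell)$. The supports of these functions have disjoint interiors, and the deck group permutes the functions freely. Hence their span meets $\mathcal L$ in a subspace of dimension $(q-1)(2h-1)$ on which the Rayleigh quotient is $O(\ell)$. For $\ell$ small enough, the min-max principle gives $N^{\rm cus}(\ve)\ge(q-1)(2h-1)$. \qed

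\begin{thebibliography}{CFKS}

\bibitem[Ag]{Ag} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}. Mathematical Notes 29, Princeton University Press, 1982.

\bibitem[BMM]{BMM} W.~Ballmann, H.~Matthiesen, and S.~Mondal, Small eigenvalues of surfaces of finite type. \emph{Compos. Math.} 153 (2017), 1747--1768.

\bibitem[BMP]{BMP} W.~Ballmann, S.~Mondal, and P.~Polymerakis, Small eigenvalues of pseudo-Laplacians. arXiv:2512.19248.

\bibitem[Bu]{Bu} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}. Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem[CV]{CV} Y.~Colin de Verdi\`ere, Pseudo-laplaciens II. \emph{Ann. Inst. Fourier} 33 (1983), 87--113.

\bibitem[CFKS]{CFKS} H.~Cycon, R.~Froese, W.~Kirsch, and B.~Simon, \emph{Schr\"odinger operators}. Springer, 1987.

\bibitem[Hu]{Hu} M.~N.~Huxley, Cheeger's inequality with a boundary term. \emph{Comment. Math. Helv.} 58 (1983), 347--354.

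\bibitem[Iw]{Iw} H.~Iwaniec, \emph{Spectral methods of automorphic forms}. Second edition, Graduate Studies in Mathematics 53, American Mathematical Society, 2002.

\bibitem[LP]{LP} P.~Lax and R.~Phillips, \emph{Scattering theory for automorphic functions}. Annals of Mathematics Studies 87, Princeton University Press, 1976.

\bibitem[Li]{Li} P.~Li, On the Sobolev constant and the $p$-spectrum of a compact Riemannian manifold. \emph{Ann. Sci. \'Ecole Norm. Sup.} 13 (1980), 451--468.

\bibitem[Mo]{Mo} S.~Mondal, On topological upper-bounds on the number of small cuspidal eigenvalues. arXiv:1406.1076.

\bibitem[Ot]{Ot} J.-P.~Otal, Three topological properties of small eigenfunctions on hyperbolic surfaces. In \emph{Geometry and dynamics of groups and spaces}, Progress in Mathematics 265, Birkh\"auser, 2008, 685--695.

\bibitem[OR]{OR} J.-P.~Otal and E.~Rosas, Pour toute surface hyperbolique de genre $g$, $\lambda_{2g-2}>1/4$. \emph{Duke Math. J.} 150 (2009), 101--115.

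\bibitem[SWY]{SWY} R.~Schoen, S.~Wolpert, and S.-T.~Yau, Geometric bounds on the low eigenvalues of a compact surface. In \emph{Geometry of the Laplace operator}, Proc. Sympos. Pure Math. 36, American Mathematical Society, 1980, 279--285.

\bibitem[Zo]{Zo} P.~Zograf, Small eigenvalues of automorphic Laplacians in spaces of parabolic forms. \emph{J. Soviet Math.} 36 (1987), 106--114.

\end{thebibliography}

\end{document}
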